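\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\xs}{\xi_{\text{Sm}}}
\newcommand{\De}{\Delta_{\text{eff}}}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\Tee}{T_{e\rightarrow e}}
\newcommand{\Teh}{T_{e\rightarrow h}}
\newcommand{\gA}{g_{\text{A}}}

\begin{document}

\title{Disorder-independent bounds on the quasi-particle decay length
$\xs$ in a superconducting quantum well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study lateral transport through a quantum well covered by a
superconducting strip of width $d$, allowing for any number of modes,
any elastic scattering potential and any contact barriers. We prove
that in every sample the zero-bias transfer signal lies between
$-1/(2+\cosh2\lambda)$ and $1/\cosh2\lambda$, where $\lambda$ equals
$d/\xs$ up to an explicit end correction. Both limits are optimal. For
short contacts we obtain an optimal inequality at every energy below
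the induced gap $\De$. A measured transfer signal thus gives a lower
bound on the decay length $\xs$, without knowledge of the mean free
path or of the contacts. An upper bound follows from the average
Andreev conductance. For the Nb-InAs data of Magn\'ee {\em et al.}
these bounds give
$88~\text{nm}\lesssim\xs\lesssim1.3~\mu\text{m}$ and
$0.47\lesssim\De/\Delta_0\lesssim0.985$.
\end{abstract}

\maketitle

When a superconductor with gap $\Delta_0$ forms one wall of a quantum
well, Andreev reflection opens a gap $\De$ in the two-dimensional
electron gas (2DEG) \cite{Volkov}. Quasi-particles that enter such a
superconducting quantum well (SQW) from the side, at the Fermi level,
are evanescent. In a clean well their amplitude falls off over a length
$\xs$. Both $\xs$ and $\De$ are set by the coupling to the
superconductor, so that one can be inferred from the other.

Magn\'ee {\em et al.} \cite{Magnee} determined $\xs$ by injecting a
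current on one side of a narrow Nb strip and detecting the voltage on
the other side. They found $\xs\approx100$~nm and $\De=0.97\Delta_0$.
Their analysis equates the transmission with the attenuation of an
unscattered wave. Their junction resistances, however, were about three
times the Sharvin value, which they ascribed to elastic scattering. The
same difficulty arises whenever non-local transport is used to
characterize a hybrid device: the signal depends on a scattering
potential that is not known.

Non-local transport has since been calculated for tunnel contacts
\cite{Falci}, for ballistic electrodes \cite{Kalenkov}, for diffusive
structures \cite{Diffusive} and in circuit theory \cite{Morten}.
Rosdahl {\em et al.} \cite{Rosdahl} showed numerically how it probes
the decay length and the induced gap. Closest to our work is the
observation of Kalenkov and Zaikin \cite{Kalenkov} that the non-local
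conductance between two ballistic point contacts is largest in the
absence of barriers, where it varies as $1/\cosh^2(d/\xi)$, with $\xi$
the coherence length. Each of these results refers to a particular
regime or model of disorder. For an arbitrary sample the only limit on
the size of the transfer signal that we know of is that of unitarity,
which confines it to $[-1,1]$. What can be concluded from such a signal
is still debated \cite{Feng,Tikhonov}. Here we will find the optimal
limits at given $d/\xs$. At zero bias their derivation requires neither
a disorder average nor a quasiclassical approximation.

We consider a 2DEG with one occupied subband, in zero magnetic field
and at zero temperature. It is covered by a grounded superconductor in
the region $0<x<d$, $0<y<W$, which has hard walls at $y=0,W$. The
regions $x<0$ and $x>d$ are normal contacts of arbitrary shape. They
are connected only through the strip, and end in ideal leads 1 and 2
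with $N_1$ and $N_2$ modes. The Bogoliubov-de Gennes equation is
\begin{equation}
\begin{bmatrix}{\cal H}&\tilde\Delta\\ \tilde\Delta&-{\cal H}\end{bmatrix}
\begin{bmatrix}u\\ v\end{bmatrix}
=\tilde E\begin{bmatrix}u\\ v\end{bmatrix},\qquad
{\cal H}=-\frac{\hbar^2}{2m^*}\nabla^2+U(x,y)-\mu ,
\label{eq:BdG}
\end{equation}
where the real potential $U$ contains all impurities and barriers. We
choose the zero of $U$ such that the transverse operator
$h(x)=-(\hbar^2/2m^*)\partial_y^2+U(x,y)$ is non-negative for $0<x<d$.
The choice $\min U=0$ under the strip will always do, and then
$\kF=\sqrt{2m^*\mu}/\hbar$ is the largest local Fermi wave number
there. The superconductor enters through the usual local self-energy
\cite{McMillan,Kopnin}, with a coupling energy $\Gamma$:
\begin{equation}
\tilde\Delta=\frac{\Gamma\Delta_0}{\sqrt{\Delta_0^2-E^2}},\qquad
\tilde E=E+\frac{\Gamma E}{\sqrt{\Delta_0^2-E^2}}\qquad(0<x<d).
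\end{equation}
In the contacts we put $\tilde\Delta=\tilde E=0$. This is exact at
$E=0$. At finite $E$ it assumes short contacts, in which electrons and
holes are scattered alike.

The induced gap is the energy at which $\tilde E=\tilde\Delta$. It
increases with $\Gamma$ according to \cite{Kopnin}
\begin{equation}
\Gamma=\De\sqrt{\frac{\Delta_0+\De}{\Delta_0-\De}} .
\label{eq:gap}
\end{equation}
For $|E|<\De$ we write $\tilde E=\tilde\Delta\cos\theta$ and
$\Omega=\tilde\Delta\sin\theta$, with $0<\theta<\pi$, and define
\begin{equation}
k^2=\kF^2+\frac{2im^*\Omega}{\hbar^2},\qquad
\xi(E)=\frac1{\text{Im}\,k},\qquad
\lambda=\frac{d-\kF^{-1}\tanh\kF d}{\xi(E)} ,
\label{eq:lambda}
\end{equation}
with $k$ in the first quadrant. The length $\xi(E)$ is the decay length
at normal incidence in a clean SQW, and $\xs=\xi(0)$. At $E=0$ we have
$\theta=\pi/2$ and $\Omega=\Gamma=\hbar^2\,\text{Re}\,k/m^*\xs$, where
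$\text{Re}\,k\approx\kF$. With the parameters of
Ref.~\onlinecite{Magnee} ($\kF=0.26~\text{nm}^{-1}$, $m^*=0.023\,m_0$,
$\Delta_0=0.86$~meV), $\xs=100$~nm corresponds to $\Gamma=8.6$~meV and
$\De=0.98\Delta_0$. This is close to the $0.97\Delta_0$ obtained there
by wave matching in three dimensions.

To describe transport we collect the flux-normalized amplitudes of the
incoming electrons and holes in a vector $a=(a_e,a_h)$, and those of
the outgoing ones, in the opposite order, in $b=(b_h,b_e)$. The unitary
scattering matrix, defined by $b=Sa$, splits as $S=A+B$. The block
diagonal part $A$ contains the Andreev amplitudes and the off-diagonal
part $B$ the normal ones. Indices $i,j=1,2$ will refer to the leads,
and $\|X\|^2=\text{Tr}\,X^\dagger X$. The probabilities of local
Andreev reflection, crossed Andreev reflection and normal transmission,
summed over modes and averaged over electrons and holes, are
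\begin{equation}
R_i=\tfrac12\|A_{ii}\|^2,\qquad \Teh=\tfrac12\|A_{12}\|^2,\qquad
\Tee=\tfrac12\|B_{12}\|^2 .
\end{equation}
We will see below that the blocks 12 and 21 have equal norms. The part
of $\partial I_i/\partial V_j$ that is even in $E=eV_j$ equals
$(2e^2/h)g_{ij}$, with
$g_{ij}=N_i\delta_{ij}+\frac12(\|A_{ij}\|^2-\|B_{ij}\|^2)$
\cite{Lambert}. Unitarity then gives
\begin{equation}
g_{ii}=2R_i+\Tee+\Teh,\qquad g_{12}=g_{21}=\Teh-\Tee .
\label{eq:g}
\end{equation}
Two measurable combinations will be used,
\begin{equation}
\eta=-\frac{g_{12}}{\sqrt{g_{11}g_{22}}},\qquad
\gA=\sum_{ij}g_{ij}=\|A\|^2 .
\end{equation}
At zero bias the transfer signal $\eta$ is the geometric mean, with
their common sign, of $(\partial V_2/\partial V_1)_{I_2=0}$ and
$(\partial V_1/\partial V_2)_{I_1=0}$. The Andreev conductance $\gA$ is
measured between the superconductor and the two contacts tied together.

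Our main result is that at $E=0$, for every potential $U$,
\begin{equation}
\Tee\sinh^2\lambda+\Teh\cosh^2\lambda\le\sqrt{R_1R_2} .
\label{eq:main}
\end{equation}
Since $R_1+R_2\ge2\sqrt{R_1R_2}$, Eqs.~(\ref{eq:g}) and (\ref{eq:main})
imply
\begin{equation}
\sqrt{g_{11}g_{22}}\ge2\sqrt{R_1R_2}+\Tee+\Teh
\ge\Tee\cosh2\lambda+\Teh(2+\cosh2\lambda),
\label{eq:chain}
\end{equation}
and therefore
\begin{equation}
-\frac1{2+\cosh2\lambda}\le\eta\le\frac1{\cosh2\lambda} .
\label{eq:eta}
\end{equation}
We derive Eq.~(\ref{eq:main}) in three steps, of which the first two
hold for all $|E|<\De$.

The first step expresses $S$ through a normal conductor with
absorption. Put $\alpha=e^{-i\theta}$, $\psi=u-\alpha v$ and
$\chi=v-\alpha u$. Equation (\ref{eq:BdG}) becomes
\begin{equation}
{\cal H}\psi=i\Omega\psi,\qquad {\cal H}\chi=-i\Omega\chi ,
\label{eq:split}
\end{equation}
with $\Omega=0$ in the contacts. This decoupling is the algebra behind
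Anderson's theorem \cite{Anderson}, and at $E=0$ it is familiar from
the theory of Majorana wires \cite{Adagideli}. The first equation
describes an absorbing strip. Let $s$ be its scattering matrix,
$\psi_{\text{out}}=s\psi_{\text{in}}$, where ``in'' and ``out'' refer
to the direction of the wave vector. By Eq.~(\ref{eq:split}) the field
$\chi^*\nabla\psi-\psi\nabla\chi^*$ has no divergence, so that
$\chi_{\text{in}}^\dagger\psi_{\text{in}}
=\chi_{\text{out}}^\dagger\psi_{\text{out}}$ for any two solutions.
Hence $\chi_{\text{in}}=s^\dagger\chi_{\text{out}}$, which is the known
duality between absorption and amplification \cite{Paasschens}. A hole
moves against its wave vector, so these two relations read
\[
b_e-\alpha a_h=s(a_e-\alpha b_h),\qquad
b_h-\alpha a_e=s^\dagger(a_h-\alpha b_e).
\]
Solving for $b$ we obtain
\begin{equation}
S=\frac{\alpha+M}{1+\alpha M},\qquad
M=\begin{bmatrix}0&s^\dagger\\ s&0\end{bmatrix}.
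\label{eq:S}
\end{equation}
The inverse exists because $M$ is Hermitian and $\alpha$ is not real.
The parts of $S$ that are even and odd in $M$ are
\begin{equation}
A=\frac{\alpha(1-M^2)}{1-\alpha^2M^2},\qquad
B=\frac{(1-\alpha^2)M}{1-\alpha^2M^2} .
\label{eq:AB}
\end{equation}
These expressions have the form of Beenakker's formula for a scatterer
in front of a clean superconductor \cite{Beenakker}, but here the
scatterers may also lie inside the paired region. Both matrices are
normal. Tracing $AA^\dagger=A^\dagger A$ over lead 1 gives
$\|A_{12}\|=\|A_{21}\|$, and likewise for $B$.

The second step shows that no potential can prevent the absorption. For
any solution $\psi$ let $F(x)=\int\psi^*\partial_x\psi\,dy$, so that
$J=\text{Im}\,F$ is proportional to the current. We claim that
\begin{equation}
J(0)\ge e^{\pm2\lambda}J(d)
\label{eq:flux}
\end{equation}
for both signs. We use an exponential weight, in the manner of Combes
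and Thomas \cite{Combes}, but take it complex. From
Eq.~(\ref{eq:split}),
\[
F'=\int\Bigl(|\partial_x\psi|^2+\frac{2m^*}{\hbar^2}\psi^*h\psi
-k^2|\psi|^2\Bigr)dy .
\]
Write $k=|k|e^{i\beta}$, so that $|k|\sin\beta=1/\xi$, and let
$0\le\varphi\le\beta$. Using $h\ge0$ and then the Cauchy-Schwarz
inequality, we have
\begin{align}
\text{Im}(e^{-i\varphi}F')
&\le-\sin\varphi\int|\partial_x\psi|^2dy
-|k|^2\sin(2\beta-\varphi)\int|\psi|^2dy\nonumber\\
&\le-2|k|\sqrt{\sin^2\beta-\sin^2(\beta-\varphi)}\;|F| ,
\label{eq:Fprime}
\end{align}
since $\sin\varphi\sin(2\beta-\varphi)=\sin^2\beta-\sin^2(\beta-\varphi)$.
Now put $\tau(x)=2\kF\min(x,d-x)$, and define $\varphi(x)$ and $w(x)$ by
\[
\sin(\beta-\varphi)=\frac{\sin\beta}{\cosh\tau},\qquad
w'=\frac2\xi\tanh^2\tau,\qquad w(0)=0 .
\]
Then $\varphi(0)=\varphi(d)=0$ and $w(d)=2\lambda$, and the right-hand
side of Eq.~(\ref{eq:Fprime}) equals $-(2/\xi)|F|\tanh\tau$. Because
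$\kF\le|k|\cos\beta\le|k|\cos(\beta-\varphi)$, we also have
$|\varphi'|\le(2/\xi)\tanh\tau/\cosh\tau$, and hence
$|w'-i\varphi'|\le(2/\xi)\tanh\tau$. It follows that
\[
\frac{d}{dx}\,\text{Im}\bigl(e^{w-i\varphi}F\bigr)
\le e^{w}\bigl[\text{Im}(e^{-i\varphi}F')+|w'-i\varphi'|\,|F|\bigr]\le0 .
\]
Integration over the strip gives Eq.~(\ref{eq:flux}) with the upper
sign. The lower sign follows from the mirror image of the argument,
$x\rightarrow d-x$, which reverses $J$.

Current is conserved in the contacts. Thus $J(0)$ is the incoming minus
the outgoing flux in lead 1, and $-J(d)$ is the same difference in lead
2. Let $\sigma$ be the matrix that equals $+1$ on lead 1 and $-1$ on
lead 2. Equation (\ref{eq:flux}) then states that $s^\dagger Ds\le D$
for both $D=e^{\lambda\sigma}$ and $D=e^{-\lambda\sigma}$. Equivalently,
$D^{1/2}sD^{-1/2}$ and $D^{-1/2}sD^{1/2}$ are contractions. So is the
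adjoint of the latter, which means that $sDs^\dagger\le D$. Together,
\begin{equation}
Me^{\pm\lambda\sigma}M\le e^{\pm\lambda\sigma} .
\label{eq:contr}
\end{equation}

In the third step we set $E=0$, so that $\alpha=-i$ and
$iS=(1+iM)(1-iM)^{-1}$. With $D=e^{\lambda\sigma}$,
Eq.~(\ref{eq:contr}) gives
\begin{equation}
Q\equiv\tfrac12\bigl[D(iS)+(iS)^\dagger D\bigr]
=(1+iM)^{-1}(D-MDM)(1-iM)^{-1}\ge0 .
\end{equation}
By Eq.~(\ref{eq:AB}), $iA$ and $B$ are now Hermitian. The lead blocks
of $Q$ are therefore
\[
Q_{11}=ie^{\lambda}A_{11},\qquad Q_{22}=ie^{-\lambda}A_{22},\qquad
Q_{12}=i(A_{12}\cosh\lambda+B_{12}\sinh\lambda).
\]
Let $Z$ equal $t$ on lead 1 and $-1/t$ on lead 2, with $t>0$. Then
\[
0\le\|Q^{1/2}ZQ^{1/2}\|^2
=t^2\|Q_{11}\|^2+t^{-2}\|Q_{22}\|^2-2\|Q_{12}\|^2 .
\]
Taking the infimum over $t$ we find
$\|Q_{12}\|^2\le\|A_{11}\|\,\|A_{22}\|=2\sqrt{R_1R_2}$. The matrices
$A_{12}$ and $B_{12}$ occupy different electron-hole blocks, so
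$\|Q_{12}\|^2=2\Teh\cosh^2\lambda+2\Tee\sinh^2\lambda$. This proves
Eq.~(\ref{eq:main}).

To see that the bounds are optimal, take a clean single-mode wire, with
$\mu$ measured from the bottom of the mode. Let $\kF\xs\rightarrow\infty$
at fixed $d/\xs$, so that $\lambda\rightarrow d/\xs$. Place a barrier
with reflection amplitude $\tanh p$ on each side, at a distance for
which the multiple reflections have real amplitudes. Summing these, one
finds for even and odd waves
\[
s_\pm=\frac{\tanh p\pm e^{-\lambda}}{1\pm e^{-\lambda}\tanh p}
=\tanh(p\pm q),\qquad \tanh q=e^{-\lambda}.
\]
The corresponding Andreev and normal amplitudes are
$-i/\cosh2(p\pm q)$ and $\tanh2(p\pm q)$. Their half sums and half
differences give $R_1=R_2$ and
\begin{equation}
R_1:\Teh:\Tee=\cosh^2\!2p\,\cosh^2\!\lambda:\sinh^2\!2p:\coth^2\!\lambda .
\end{equation}
Equation (\ref{eq:main}) is thus an equality for every $p$. As $p$ runs
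from 0 to $\infty$, $\eta$ sweeps the whole interval (\ref{eq:eta}).

The zero-bias argument extends beyond a uniform coupling. If
$\Gamma({\bf r})\ge\Gamma$ under the strip, the decoupling is unchanged
and the extra term in Eq.~(\ref{eq:Fprime}) is negative. The bounds
then hold with $\xs$ the largest local decay length. For $\lambda=0$
only $s^\dagger s\le1$ is needed. This holds in any geometry and
dimension, for any time-reversal invariant ${\cal H}$ and any $s$-wave
pair potential of constant phase. In all such non-interacting devices
$\Teh\le\sqrt{R_1R_2}$ and $\eta\ge-1/3$ at zero bias. Tikhonov and
Khrapai \cite{Tikhonov} have pointed out that the conductance matrix
does not determine $\Tee$ and $\Teh$ separately. If $\lambda$ is known,
Eq.~(\ref{eq:chain}) confines their sum to
\begin{equation}
|\eta|\le\frac{\Tee+\Teh}{\sqrt{g_{11}g_{22}}}
\le\frac{1+\eta}{2\cosh^2\lambda},
\end{equation}
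a window that closes at both ends of the interval (\ref{eq:eta}).

A measured signal $\eta>0$ yields, by Eq.~(\ref{eq:eta}),
\begin{equation}
\xs\ge\frac{2(d-\kF^{-1})}{\text{arcosh}(1/\eta)} .
\label{eq:lower}
\end{equation}
It cannot yield an upper bound, since an opaque barrier along the
middle of the strip makes $\eta$ vanish for any $\xs$. For this purpose
we use $\gA$. Let $e^{-\ell_n}$ be the singular values of $s$. At
$E=0$, Eq.~(\ref{eq:AB}) gives
\begin{equation}
\gA=2\sum_n\tanh^2\ell_n\le-2c\ln|\det s|,\qquad
c=\max_{\ell>0}\frac{\tanh^2\ell}{\ell}\approx0.583 ,
\label{eq:det}
\end{equation}
the maximum being reached at $\sinh2\ell=4\ell$, or $\ell\approx1.09$.

The determinant obeys a sum rule of the type known for matching
networks and absorbers \cite{Fano}. Replace $i\Omega$ in the equation
for $\psi$ by a complex number $z$, so that $z=\varepsilon+i\Gamma$
describes a shift $\varepsilon$ of the Fermi energy under the strip.
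The function $\det s(z)$ is analytic for $\text{Im}\,z\ge0$, where its
modulus is at most one, with equality on the real axis. By the
factorization theorem for inner functions \cite{Garnett}, it is a
Blaschke product over its zeros $\varepsilon_j+i\gamma_j$, multiplied
by $e^{i\nu z}$ with $\nu\ge0$. In terms of the Lorentzian
$P_\gamma(\varepsilon)=\gamma/\pi(\varepsilon^2+\gamma^2)$ this gives
\begin{align}
-\ln|\det s(\varepsilon+i\Gamma)|&=\nu\Gamma+\pi\sum_j
\int_{|\gamma_j-\Gamma|}^{\gamma_j+\Gamma}
P_\gamma(\varepsilon-\varepsilon_j)\,d\gamma ,\label{eq:blaschke}\\
\rho(\varepsilon)\equiv\frac1{2\pi}\frac{d}{d\varepsilon}\arg\det s(\varepsilon)
&=\frac\nu{2\pi}+\sum_jP_{\gamma_j}(\varepsilon-\varepsilon_j).
\label{eq:rho}
\end{align}
Here $\rho$ is the normal-state density of scattering states per spin,
integrated over the strip \cite{Gasparian}. Let $\langle\cdots\rangle_\delta$
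denote the average over $\varepsilon$ with weight $P_\delta$, for any
$\delta>\Gamma$. The widths of Lorentzians add under convolution, so
averaging turns the integrand of Eq.~(\ref{eq:blaschke}) into
$P_{\gamma+\delta}(\varepsilon_j)$. This is positive for
$\gamma\ge\gamma_j-\Gamma$, so the integral can only grow if its lower
limit is replaced by $\gamma_j-\Gamma$. Comparing the result with
Eq.~(\ref{eq:rho}) and using Eq.~(\ref{eq:det}), we arrive at
\begin{equation}
\langle\gA\rangle_\delta\le4\pi c\,\Gamma\bar\rho,\qquad
\bar\rho=\frac1{2\Gamma}\int_{\delta-\Gamma}^{\delta+\Gamma}
\langle\rho\rangle_\gamma\,d\gamma .
\label{eq:sum}
\end{equation}
This too holds for every $U$. The constant is optimal, because the
clean wire without barriers has $\gA=4\tanh^2\lambda$ and
$\pi\Gamma\bar\rho=\lambda$. At $\lambda\approx1.09$ that wire
saturates Eqs.~(\ref{eq:lower}) and (\ref{eq:sum}) simultaneously. In a
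metallic 2DEG the smoothed density of states has its band value,
$\bar\rho\approx m^*Wd/2\pi\hbar^2$. With this additional input,
\begin{equation}
\xs\lesssim1.17\,\frac{\kF Wd}{\langle\gA\rangle} .
\label{eq:upper}
\end{equation}

We apply these results to the mesa-etched sample of
Ref.~\onlinecite{Magnee}, which has $d=236$~nm and $W=0.9~\mu$m. (In
their other sample the current can bypass the strip.) As in that work,
we treat the probes as normal reservoirs, although they were
superconducting, and neglect the finite temperature. We also use the
nominal $\kF$, and identify the measured $\gA\gg1$ with its average.
The numbers that follow depend on these assumptions. The measured
$\eta\approx0.01$ gives $\text{arcosh}(1/\eta)=5.30$. The junction
resistances of 425 and $625~\Omega$ give $\gA\approx50$.
Equations (\ref{eq:lower}) and (\ref{eq:upper}) then place $\Gamma$
between 0.67 and 9.8~meV, and with Eq.~(\ref{eq:gap}) we obtain
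\begin{equation}
88~\text{nm}\lesssim\xs\lesssim1.3~\mu\text{m},\qquad
0.47\lesssim\De/\Delta_0\lesssim0.985 .
\label{eq:numbers}
\end{equation}
The published value of 100~nm lies only 14\% above the lower bound. No
account of elastic scattering can therefore reduce it by much, although
scattering may conceal a considerably longer $\xs$.

We now turn to finite energy. For all $|E|<\De$ and every $U$ we will
show that
\begin{equation}
|g_{12}(E)|\le
\frac{1-\tilde E^2/\tilde\Delta^2}{4\sinh^2\lambda}\;\gA(E),
\label{eq:finite}
\end{equation}
where $\lambda$ contains the decay length $\xi(E)$ of
Eq.~(\ref{eq:lambda}). Only Eqs.~(\ref{eq:AB}) and (\ref{eq:contr}) are
needed. Adding the two inequalities (\ref{eq:contr}) gives $M^2\le1$.
They remain true if $M$ is multiplied by a positive number less than
one, so by continuity we may assume that the eigenvalues of $M$ are
$m_n=\tanh\zeta_n$ with finite $\zeta_n$. In the eigenbasis of $M$
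define
\[
C_{nl}=\sigma_{nl}\cosh(\zeta_n-\zeta_l),\qquad
K_{nl}=\sigma_{nl}\sinh(\zeta_n-\zeta_l).
\]
Multiplying Eq.~(\ref{eq:contr}) from both sides by
$\text{diag}(\cosh\zeta_n)$ gives $\cosh\lambda\pm C\sinh\lambda\ge0$,
so that $C^2\le\coth^2\lambda$. The matrices $C\pm K$ are similar to
$\sigma$ and hence square to one, which implies $C^2+K^2=1$. Since $K$
is anti-Hermitian, $KK^\dagger=C^2-1\le1/\sinh^2\lambda$. In particular
\begin{equation}
\sum_l|K_{nl}|^2\le\frac1{\sinh^2\lambda}\qquad\text{for every }n .
\label{eq:row}
\end{equation}

Let $A_n$ and $B_n$ be the eigenvalues of $A$ and $B$. From
$\|[\sigma,A]\|^2=8\|A_{12}\|^2$, and the same identity for $B$, we have
\[
g_{12}=\frac1{16}\sum_{nl}|\sigma_{nl}|^2
\bigl(|A_n-A_l|^2-|B_n-B_l|^2\bigr).
\]
By Eq.~(\ref{eq:S}), $A_n\pm B_n=f(\pm m_n)$ with
$f(m)=(\alpha+m)/(1+\alpha m)$. The modulus of the bracket is therefore
at most
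\begin{align*}
|f(m_n)-f(m_l)|\,|f(-m_n)-f(-m_l)|
&=\frac{4\sin^2\theta\,(m_n-m_l)^2}{|1-\alpha^2m_n^2|\,|1-\alpha^2m_l^2|}\\
&=4\sin^2\theta\,|A_n||A_l|\sinh^2(\zeta_n-\zeta_l).
\end{align*}
Using $2|A_n||A_l|\le|A_n|^2+|A_l|^2$ and Eq.~(\ref{eq:row}), we find
\[
|g_{12}|\le\frac{\sin^2\theta}4\sum_{nl}|A_n|^2|K_{nl}|^2
\le\frac{\sin^2\theta}{4\sinh^2\lambda}\|A\|^2 ,
\]
which is Eq.~(\ref{eq:finite}). The clean wire without barriers has
$\Teh=0$ and $R_1/\Tee=\sinh^2\lambda/\sin^2\theta$, and saturates the
bound at every energy. Scattering can thus never raise the ratio
$|g_{12}|/\gA$ above its ballistic value at normal incidence, apart
from the end correction in $\lambda$. Our model does not explain the
low-bias dip that Magn\'ee {\em et al.} saw from one probe only. With
normal reservoirs, the reciprocity relation $g_{12}=g_{21}$ (see also
Ref.~\onlinecite{Maiani}) gives the even parts of both traces the same
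shape, whatever the elastic scattering.

Nguyen {\em et al.} \cite{Nguyen} deduced from the resistance of long
Nb-InAs-Nb junctions a transfer length that corresponds to a decay
length of $3~\mu$m, and Magn\'ee {\em et al.} contrasted this with
their own value. A small transfer signal alone cannot exclude such a
length, as it could be caused by scattering. The Andreev conductance
can. With $\xs=3~\mu$m, Eq.~(\ref{eq:upper}) would limit the strip of
Ref.~\onlinecite{Magnee} to $\langle\gA\rangle\lesssim22$, less than
half of the measured value.

In conclusion, we have shown that transmission through a SQW is always
accompanied by a minimum amount of local Andreev reflection, which is
fixed by $d/\xs$. This leads to optimal limits on the zero-bias
transfer signal, valid for each individual sample, and for short
contacts to an optimal limit on the non-local conductance throughout
the gap. Combined with a sum rule for the Andreev conductance, these
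limits bracket $\xs$ and $\De$ without a model of the disorder or of
the contacts. They rely on time-reversal symmetry and on elastic
transport, and need not hold in a magnetic field.

\end{document}
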